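# Random hyperplane tessellations by counting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen and Mendelson proved that random hyperplanes with subgaussian normals and uniform shifts encode Euclidean distances in any bounded set. We give a short proof. A volume estimate shows that the hyperplanes cut the set into few cells, and a union bound over pairs of cells finishes the argument. The proof also removes both logarithmic factors from the theorem. The same method gives their local and heavy-tailed tessellation theorems and their guarantees for recovery by Hamming distance minimization.

## 1. Introduction

Let $X_1,\dots,X_m$ be independent copies of a random vector $X\in\mathbb R^n$. Let $\tau_1,\dots,\tau_m$ be uniform on $[-\lambda,\lambda]$, independent of each other and of the $X_i$. Put
$$H_i=\{x:\langle X_i,x\rangle+\tau_i=0\},\qquad s(x)=\big(\operatorname{sign}(\langle X_i,x\rangle+\tau_i)\big)_{i\le m}\in\{-1,1\}^m,$$
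with either fixed convention for $\operatorname{sign}0$. We say that $H_i$ *separates* $x$ and $y$ if $s_i(x)\ne s_i(y)$. Let $d(x,y)$ be the fraction of the $m$ hyperplanes that separate $x$ and $y$.

Write $|\cdot|$ for the Euclidean norm and $B_2^n$ for its unit ball. The Gaussian width is $\ell_*(T)=\mathbb E\sup_{x\in T}|\langle G,x\rangle|$, where $G$ is standard Gaussian. The vector $X$ is *isotropic* if $\mathbb E\langle X,z\rangle^2=|z|^2$ for all $z$. It is *$L$-subgaussian* if $\|\langle X,z\rangle\|_{L^q}\le L\sqrt q\,|z|$ for all $z$ and all $q\ge2$. The letter $C$ denotes absolute constants.

### Previous results

The main theorem of Dirksen and Mendelson [DM, Theorem 1.1] reads as follows, with constants depending only on $L$. Let $X$ be symmetric, isotropic and $L$-subgaussian. Let $T\subset RB_2^n$, $0<\rho<R$, $\lambda=c_0R$ and
$$m\ge c_1\frac{R\log(eR/\rho)}{\rho^3}\,\ell_*^2(T).$$
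Then, with probability at least $1-8e^{-c_2m\rho/R}$, all $x,y\in\operatorname{conv}T$ with $|x-y|\ge\rho$ satisfy
$$c_3\frac{|x-y|}{R}\le d(x,y)\le c_4\sqrt{\log(eR/\rho)}\,\frac{|x-y|}{R}.$$

Earlier results of Plan and Vershynin [PV] and Oymak and Recht [OR] concern Gaussian hyperplanes through the origin and subsets of the sphere. Dirksen, Mendelson and Stollenwerk [DMS] later obtained nearly sharp additive estimates for Gaussian normals with uniform shifts. Chen, Mazumdar and Yuan [CMY] showed that, up to logarithms, the dependence $\rho^{-3}$ is needed even to make all cells have diameter at most $\rho$.

The proof in [DM] shows that the points of a net are separated with a margin. It extends this from the net to the whole set by a uniform bound on the largest coordinates of $(\langle X_i,z\rangle)_i$. It then bounds the size of the net by Sudakov's inequality, and obtains the upper estimate by summing along chains of nearby points. The streamlined argument in [DMS] keeps the net, the margins and the bound on the largest coordinates.

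### What is new

Our proof uses none of these steps, and it gives a stronger statement.

**Theorem 1.** *There are constants $c_0,\dots,c_3>0$, depending only on $L$, such that the following holds. Let $X$ be centred, isotropic and $L$-subgaussian. Let $T\subset RB_2^n$, $\rho>0$, $\lambda\ge c_0R$ and*
$$m\ge c_1\,\lambda\,\ell_*^2(T)/\rho^3 .$$
*Then, with probability at least $1-2e^{-c_2m\rho/\lambda}$, all $x,y\in\operatorname{conv}T$ satisfy*
$$d(x,y)\le\frac{\max\{|x-y|,\rho\}}{\lambda},\qquad\text{and}\qquad d(x,y)\ge c_3\frac{|x-y|}{\lambda}\quad\text{if }|x-y|\ge\rho. \tag{1}$$

Taking $\lambda=c_0R$ gives [DM, Theorem 1.1] with both logarithms removed.

The key observation is that a convex set $K$ is cut into at most $\exp\big(C(Lm\ell_*(K)/\lambda)^{2/3}\big)$ cells on average. A union bound over pairs of cells can afford $\exp(cm\rho/\lambda)$ cells. Comparing the two exponents gives the condition on $m$.

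The ingredients are classical. The recursion in Lemma 1 is deletion–restriction for hyperplane arrangements; see [Z]. Expected cell counts are a standard subject in stochastic geometry; see [OT] for a statistical application. Lemma 3 is a form of the Vapnik–Chervonenkis relative deviation inequality [VC, AS], which we prove in full. Bilyk and Lacey [BL] applied VC dimension to tessellations of sparse vectors. For general sets, VC dimension is not controlled by Gaussian width, as a tiny ball shows, but the *expected* number of cells is. I have not found this route to the theorem, or the log-free estimate (1), in the literature.

Section 2 contains the whole proof of Theorem 1. Section 3 gives the extensions.

### Tools

Besides Hoeffding's inequality, the proof of Theorem 1 uses two standard results, once each.

**Urysohn's inequality** [AGM, Chapter 1]. If $V\subset\mathbb R^k$ is compact and convex and $\sigma$ is the uniform probability measure on $S^{k-1}$, then
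$$\operatorname{vol}_k(V)\le \operatorname{vol}_k(B_2^k)\Big(\int\sup_{y\in V}\langle y,\theta\rangle\,d\sigma(\theta)\Big)^k .$$
Here $\operatorname{vol}_k(B_2^k)\le(2\pi e/k)^{k/2}\le5^k/\sqrt{k!}$.

**Talagrand's comparison inequality** (the majorizing measure theorem [T], with [D, Theorem 3.2] for the moments). Let $Y$ be $L$-subgaussian and $G$ standard Gaussian in a Euclidean space. If $\Phi$ is a seminorm with $\Phi\le b|\cdot|$, then
$$\|\Phi(Y)\|_{L^q}\le CL\big(\mathbb E\Phi(G)+b\sqrt q\big)\qquad(q\ge1).$$

The original proof also rests on this comparison, through [DM, Theorem 2.10]. For Gaussian $X$, only Gaussian concentration is needed.

## 2. Proof of Theorem 1

The *cells* of a set $S$ are the nonempty level sets of $s$ on $S$. Let $N(S)$ be their number. We apply probabilistic statements only to nonempty compact sets. The events involved are then projections of Borel sets, so they are measurable in the completed probability space.

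### There are few cells

**Lemma 1.** *If $K$ is convex, then $N(K)$ is at most the number of sets $I\subset\{1,\dots,m\}$ for which $K\cap\bigcap_{i\in I}H_i\neq\emptyset$.*

*Proof.* We use induction on $m$. For $m=0$, both numbers are $1$ if $K\ne\emptyset$ and $0$ otherwise. Let $N_-$ count cells for $H_1,\dots,H_{m-1}$. These cells are convex, so a cell that $H_m$ splits in two must meet $H_m$. Hence
$$N(K)\le N_-(K)+N_-(K\cap H_m).$$
By induction, the first term is at most the number of admissible sets $I$ with $m\notin I$. The second is at most the number with $m\in I$. ∎

Let $A_I$ be the matrix with rows $X_i$, $i\in I$. The intersection in Lemma 1 is nonempty exactly when $(-\tau_i)_{i\in I}\in A_IK$. Averaging over the shifts gives
$$\mathbb E_\tau N(K)\le 1+\sum_{k=1}^m\ \sum_{\#I=k}\frac{\operatorname{vol}_k(A_IK)}{(2\lambda)^k}. \tag{2}$$
The right side does not change when $K$ is translated.

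**Lemma 2.** *Let $X$ be centred and $L$-subgaussian. For every compact convex $K$ and every $v\in\mathbb R^n$,*
$$\log\mathbb EN(v+K)\le C\big(Lm\,\ell_*(K)/\lambda\big)^{2/3}.$$

*Proof.* Fix $I$ of size $k\ge 1$. On the space of $k\times n$ matrices, with the Hilbert–Schmidt norm, consider the seminorm
$$\Phi(B)=\int_{S^{k-1}}\sup_{x\in K}|\langle x,B^{\mathsf T}\theta\rangle|\,d\sigma(\theta).$$
If $G$ is a standard Gaussian matrix, each $G^{\mathsf T}\theta$ is a standard Gaussian vector, so $\mathbb E\Phi(G)=\ell_*(K)$. Every $x\in K$ satisfies $\sqrt{2/\pi}\,|x|\le\ell_*(K)$, so
$$\Phi(B)\le2\ell_*(K)\Big(\int|B^{\mathsf T}\theta|^2\,d\sigma(\theta)\Big)^{1/2}=\frac{2\ell_*(K)}{\sqrt k}\,\|B\|_{HS}.$$
The rows of $A_I$ are independent, centred and $L$-subgaussian. Thus $A_I$ is $CL$-subgaussian as a vector in $\mathbb R^{kn}$ [V, Proposition 2.6.1]. The comparison inequality with $q=k$ gives $\|\Phi(A_I)\|_{L^k}\le CL\ell_*(K)$. By Urysohn's inequality,
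$$\mathbb E\operatorname{vol}_k(A_IK)\le\frac{5^k}{\sqrt{k!}}\,\mathbb E\,\Phi(A_I)^k\le\frac{(CL\ell_*(K))^k}{\sqrt{k!}}.$$
Insert this in (2) and use $\binom mk\le m^k/k!$. With $u=(CLm\ell_*(K)/\lambda)^{2/3}$, we obtain
$$\mathbb EN(v+K)\le\sum_{k\ge0}\Big(\frac{u^k}{k!}\Big)^{3/2}\le\Big(\sum_{k\ge0}\frac{u^k}{k!}\Big)^{3/2}=e^{3u/2}.\qquad∎$$

### Few cells suffice

Let $p(x,y)=\mathbb E\,d(x,y)$ be the probability that one hyperplane separates $x$ and $y$. The next lemma holds for every distribution of $X$.

**Lemma 3.** *For every compact $S$ and every $t>0$,*
$$\mathbb P\Big(\exists\,x,y\in S:\ \big|\sqrt{d(x,y)}-\sqrt{p(x,y)}\big|>t\Big)\le2\,(\mathbb EN(S))^2\,e^{-mt^2/16}.$$

*Proof.* Call the event $\mathcal B$. We may assume $mt^2\ge8$, since otherwise the bound exceeds $1$. Take an independent second sample $H_1',\dots,H_m'$, with corresponding $d'$ and $N'$. Let $\mathcal B'$ be the event that $|\sqrt d-\sqrt{d'}|>t/2$ for some pair in $S$.

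For a fixed pair, $md'$ is binomial, so
$$\mathbb E(\sqrt{d'}-\sqrt p)^2\le\mathbb E(d'-p)^2/p\le1/m.$$
(If $p=0$, the left side is $0$.) By Markov's inequality, $|\sqrt{d'}-\sqrt p|\le t/2$ with probability at least $1/2$. Conditioning on the first sample and applying this to a pair that witnesses $\mathcal B$, we get $\mathbb P(\mathcal B)\le2\,\mathbb P(\mathcal B')$.

Define $\xi=\xi(x,y)\in\{-1,0,1\}^m$ by
$$\xi_i=\mathbf 1\{H_i\text{ separates }x,y\}-\mathbf 1\{H'_i\text{ separates }x,y\}.$$
Then $|\xi|^2\le m(d+d')$. So a pair that witnesses $\mathcal B'$ satisfies
$$\Big|\sum_i\xi_i\Big|=m|d-d'|>\frac{mt}2\big(\sqrt d+\sqrt{d'}\big)\ge\frac{t\sqrt m}2\,|\xi|.$$
Exchanging $H_i$ and $H_i'$ preserves the joint law and changes the sign of $\xi_i$ for all pairs at once. Hence, with independent uniform signs $\varepsilon_i$,
$$\mathbb P(\mathcal B')\le\mathbb P\Big(\exists\,x,y\in S:\ \Big|\sum_i\varepsilon_i\xi_i\Big|>\frac{t\sqrt m}2\,|\xi|\Big).$$

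Condition on both samples. Together they cut $S$ into $M\le N(S)N'(S)$ cells. The vector $\xi(x,y)$ depends only on the unordered pair of cells containing $x$ and $y$, so it takes at most $M^2/2$ nonzero values. By Hoeffding's inequality, each value contributes probability at most $2e^{-mt^2/8}$. The conditional probability is therefore at most
$$\min\{1,M^2e^{-mt^2/8}\}\le Me^{-mt^2/16}.$$
Finally, $\mathbb EM\le(\mathbb EN(S))^2$ by independence. ∎

**Lemma 4.** *Let $X$ be isotropic, and suppose that $\mathbb E|\langle X,z\rangle|\ge\kappa|z|$ for all $z$, where $0<\kappa\le1$. Let $S\subset RB_2^n$ be compact and let $\lambda\ge3R/\kappa$. If*
$$\log\mathbb EN(S)\le2^{-10}\kappa m\rho/\lambda,$$
*then (1) holds on $S$, with $c_3=\kappa/16$, with probability at least $1-2\exp(-2^{-9}\kappa m\rho/\lambda)$.*

*Proof.* Fix $x,y\in S$. Up to endpoints, a hyperplane separates them when $-\tau$ lies between $\langle X,x\rangle$ and $\langle X,y\rangle$. Given $X$, this has probability at most $|\langle X,x-y\rangle|/(2\lambda)$. Equality holds outside the event $F$ that one of the two inner products leaves $[-\lambda,\lambda]$. By Chebyshev's inequality, $\mathbb P(F)\le2R^2/\lambda^2\le\kappa^2/4$. Cauchy–Schwarz then gives $\mathbb E|\langle X,x-y\rangle|\mathbf 1_F\le\kappa|x-y|/2$. Hence
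$$\frac{\kappa|x-y|}{4\lambda}\le p(x,y)\le\frac{|x-y|}{2\lambda}.$$

Apply Lemma 3 with $t^2=\kappa\rho/(16\lambda)$. With the stated probability, $|\sqrt d-\sqrt p|\le t$ for all pairs. The upper bound in (1) follows from
$$\sqrt d\le\sqrt p+t\le\Big(\frac1{\sqrt2}+\frac14\Big)\sqrt{\frac{\max\{|x-y|,\rho\}}{\lambda}}.$$
If $|x-y|\ge\rho$, then $t\le\sqrt p/2$, so $d\ge p/4\ge\kappa|x-y|/(16\lambda)$. ∎

**Proof of Theorem 1.** Hölder's inequality gives $\|Z\|_{L^2}^3\le\|Z\|_{L^1}\|Z\|_{L^4}^2$. With $Z=\langle X,z\rangle$, this shows that we may take $\kappa=1/(4L^2)$. Set $c_0=3/\kappa$, and let $K$ be the closed convex hull of $T$. Then $K\subset RB_2^n$ and $\ell_*(K)=\ell_*(T)$. By Lemma 2 and the hypothesis on $m$,
$$\log\mathbb EN(K)\le C\Big(\frac{L^2m^2\ell_*^2(T)}{\lambda^2}\Big)^{1/3}\le C\Big(\frac{L^2}{c_1}\Big)^{1/3}\frac{m\rho}\lambda .$$
For $c_1$ large enough in terms of $L$, Lemma 4 applies to $K$. ∎

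## 3. Local bounds, heavy tails and recovery

The number of cells is subadditive under unions of sets, which makes it easy to localize. Let $\mathcal N(T,r)$ be the least number of balls of radius $r$, centred in $T$, that cover $T$. As in [DM], put
$$T_r=(T-T)\cap rB_2^n,\qquad E(T_r)=\mathbb E\sup_{z\in T_r}\Big|\frac1{\sqrt m}\sum_{i=1}^m\varepsilon_i\langle X_i,z\rangle\Big|.$$

**Theorem 2.** *There are constants $c,c_0,c_2,c_3>0$, depending only on $L$, such that the following holds. Let $X$ be isotropic, $T\subset RB_2^n$, $\lambda\ge c_0R$ and $\rho,r>0$. Assume that $\log\mathcal N(T,r)\le cm\rho/\lambda$, and that one of the following holds:*

*(a) $X$ is centred and $L$-subgaussian, and $\ell_*^2(T_r)\le cm\rho^3/\lambda$.*

*(b) $|z|\le L\,\mathbb E|\langle X,z\rangle|$ for all $z$, and $r+E(T_r)/\sqrt m\le c\rho^2/\lambda$.*

*Then (1) holds for all $x,y\in T$ with probability at least $1-2e^{-c_2m\rho/\lambda}$.*

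For (b) we use a general inequality of Boucheron, Lugosi and Massart [BLM]. Let $Z\ge0$ be a function of independent variables, and let $Z_i$ be functions that do not depend on the $i$th variable. If $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$, then $\log\mathbb Ee^{aZ}\le(e^a-1)\mathbb EZ$ for all $a\ge0$.

As they observed, this applies to the logarithm of the number of sign patterns. Take $Z=\log_2N(S)$, and let $Z_i$ be the same quantity with $H_i$ deleted. The first condition is clear. The second is the Loomis–Whitney inequality for the set $s(S)\subset\{-1,1\}^m$. With $a=\log2$ we get
$$\log\mathbb EN(S)\le\mathbb E\log_2N(S). \tag{3}$$

*Proof of Theorem 2.* Take $\kappa=1/(4L^2)$ in case (a) and $\kappa=1/L$ in case (b). Let $K$ be the closed convex hull of $T_r$. Then $T$ is covered by $\mathcal N(T,r)$ translates $v+K$.

In case (a), Lemma 2 gives $\log\mathbb EN(v+K)\le C(L^2c)^{1/3}m\rho/\lambda$.

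In case (b), let $W=\sup_{z\in T_r}\sum_{i\le m}|\langle X_i,z\rangle|$. Symmetrization and contraction [LT, Lemma 6.3 and Theorem 4.12] give
$$\mathbb EW\le mr+4\sqrt m\,E(T_r)\le4cm\rho^2/\lambda.$$
If $\#I=k$, then $A_IK$ lies in the $\ell_1^k$-ball of radius $W$, whose volume is $(2W)^k/k!$. So (2) gives
$$\mathbb E_\tau N(v+K)\le\sum_{k\ge0}\frac{(mW/\lambda)^k}{(k!)^2}\le\exp\big(2\sqrt{mW/\lambda}\big).$$
By (3) and Jensen's inequality,
$$\log\mathbb EN(v+K)\le3\sqrt{m\,\mathbb EW/\lambda}\le6\sqrt c\,m\rho/\lambda.$$

Let $S\supset T$ be the union of the translates, intersected with $RB_2^n$. In both cases, summing over the translates and taking $c$ small gives
$$\log\mathbb EN(S)\le2^{-14}\kappa m\rho/\lambda. \tag{4}$$
Now apply Lemma 4. ∎

Case (b), applied to $\operatorname{conv}T$, gives [DM, Theorem 1.3]. It removes the factor $R/\rho$ from the upper bound, and improves the exponent in the probability from $m(\rho/R)^2$ to $m\rho/R$. Cases (a) and (b) give [DM, Theorems 2.3 and 2.2] for $|x-y|\ge\rho$, without their metric convexity assumption.

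**Remark.** Those two theorems also state upper bounds for $2r\le|x-y|<\rho$. In this range, (1) gives $d(x,y)\le\frac{\rho}{2r}\cdot\frac{|x-y|}{\lambda}$. This is their bound at the radii they use, namely $r\asymp\rho/\sqrt{\log(e\lambda/\rho)}$ and $r\asymp\rho^2/\lambda$ respectively.

Their wording also permits arbitrarily small $r$ with an unchanged bound, which cannot hold. Take $T=[-R,R]\subset\mathbb R$, $X=\pm1$ and $r=m^{-2}$, and let $m\to\infty$ with the other parameters fixed. With probability tending to one, some two points at distance $2r$ are separated. They have $d\ge1/m$, while the stated bound is $O(m^{-2})$.

Finally, we deduce robust recovery. Let $\nu_1,\dots,\nu_m$ be independent copies of a random variable $\nu$, independent of the hyperplanes.

**Corollary 3.** *Assume the hypotheses of Theorem 2. There are $\eta,c'>0$, depending only on $L$, such that if $\mathbb E|\nu|\le\eta\rho$, the following holds with probability at least $1-10e^{-c'm\rho/\lambda}$. Let $x\in T$ be arbitrary, and let $q\in\{-1,1\}^m$ differ from $(\operatorname{sign}(\langle X_i,x\rangle+\nu_i+\tau_i))_i$ in at most $\eta m\rho/\lambda$ coordinates. Then every $x^\#\in T$ that minimizes the Hamming distance between $s(x^\#)$ and $q$ satisfies $|x^\#-x|<\rho$.*

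*Proof.* Put $\eta=2^{-8}\kappa$. In $\mathbb R^{n+1}$, consider the hyperplanes with normals $(X_i,\nu_i)$ and shifts $\tau_i$. The clean and noisy sign vectors of $x$ are the sign vectors of $(x,0)$ and $(x,1)$. Each hyperplane separates these two points with probability at most $\mathbb E|\nu|/(2\lambda)$.

The right side of (2) is the same for $(v+K)\times\{0\}$ and $(v+K)\times\{1\}$ as for $K$. So the bound (4) holds for both $S\times\{0\}$ and $S\times\{1\}$. Apply Lemma 3 to their union with $t^2=\eta\rho/\lambda$. Outside an event of probability at most $8\exp(-2^{-13}\kappa m\rho/\lambda)$, the noise changes at most a fraction $(1+1/\sqrt2)^2t^2\le3t^2$ of the signs of each $x\in T$.

Then $q$ is within normalized Hamming distance $4t^2$ of $s(x)$, and by minimality also of $s(x^\#)$. Thus $d(x,x^\#)\le8t^2<\kappa\rho/(16\lambda)$. On the event of Theorem 2, this forces $|x-x^\#|<\rho$. ∎

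Since $\mathbb E|\nu|\le|\mathbb E\nu|+\sqrt{\operatorname{Var}\nu}$, this contains [DM, Theorems 1.5 and 1.6], under a weaker assumption on the noise. Their analysis of a convex recovery program [DM, Theorem 1.7] is a separate result and is not treated here.
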